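\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Bun}{\cB^{\Gamma\textrm{-}\mathrm{un}}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\der}{\mathrm{der}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
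\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\h}{H}

\begin{document}

\title[The homotopy type of the unstable complex]{The Homotopy Type of the Unstable Complex\\ for Arithmetic Groups over Function Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a principal congruence subgroup of $\GL_n$ over a function field of characteristic $p$, B\"ockle and Chinthalagiri Venkata proved that the unstable region of the Bruhat-Tits building is homotopy equivalent to the Tits building. We describe this region for every $S$-arithmetic subgroup of a reductive group that acts with finite stabilizers. It is equivalent to the Tits building with finitely many orbits of new vertices, which come from completely reducible finite subgroups. If all torsion is $p$-primary and the group is split and almost simple, the result is the wedge of the Tits building with spheres, and we list their possible dimensions. Such spheres occur already for principal congruence subgroups of $\PGL_n$ with $p\mid n$. If torsion prime to $p$ is allowed, the homology of any finite complex can occur as a direct summand.
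\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a global function field of characteristic $p$, let $S$ be a finite non-empty set of places, and let $A\subset K$ be the ring of $S$-integers. Let $G$ be a connected reductive $K$-group of semisimple $K$-rank $r$. We write $\cB$ for the product of the Bruhat-Tits buildings of $G^{\der}$ at the places in $S$, and $\cT$ for the poset of proper parabolic $K$-subgroups of $G$. The realization of $\cT$ is the \emph{Tits building}, a bouquet of $(r-1)$-spheres.

Fix $S$-arithmetic subgroups $\Gamma\trianglelefteq\Lambda$ of $G(K)$. So that the stabilizers in $\cB$ are finite, we always assume that $\Lambda\cap G^{\der}(K)$ has finite index in $\Lambda$. This is automatic if $G$ is semisimple, and also if $G=\GL_n$ and $|S|=1$. The \emph{unstable complex} $\Bun$ consists of the points of $\cB$ with non-trivial stabilizer in $\Gamma$.

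The model case is due to Serre \cite[II.2.9]{trees}. If $G=\GL_2$, $|S|=1$ and $\Gamma$ has no torsion prime to $p$ (no \emph{$p'$-torsion}), then $\Bun$ is a forest with one tree for each point of $\cT=\mathbb P^1(K)$. Bravo \cite{bravo} carried Serre's method over to $\mathrm{SU}_3$, and Alvarado and Bravo \cite{AB} to $\SL_2$ with arbitrary $S$. In higher rank, B\"ockle and Chinthalagiri Venkata \cite[Thm.~4.8]{BC} adapted the method of Quillen and Grayson \cite{grayson}. They obtained an equivariant homotopy equivalence $\Bun\to|\cT|$ when $G=\GL_n$, $|S|=1$ and $\Gamma$ is a principal congruence subgroup.

In all these cases the answer is the Tits building. In general it is not, even for principal congruence subgroups, and our aim is to find what replaces it. Following Serre \cite{serre}, a subgroup $F\subset G(K)$ is \emph{completely reducible} (\emph{cr}) if every parabolic $K$-subgroup containing $F$ has a Levi $K$-subgroup containing $F$. Let $\cR(\Gamma)$ be the set of all non-trivial subgroups of finite cr subgroups of $\Gamma$. For a set $\cC$ of finite subgroups of $G(K)$, let $\cT[\cC]$ be the union $\cC\sqcup\cT$, ordered by inclusion.

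\begin{theorem*}(see Theorem \ref{T:general})
There is a natural $\Lambda$-map $\Bun\to|\cT[\cR(\Gamma)]|$ which is a homotopy equivalence on the fixed points of every finite subgroup of $\Lambda$. The set $\cR(\Gamma)$ is a finite union of $\Gamma$-conjugacy classes. It is empty if and only if some $\Gamma$-map $\Bun\to|\cT|$ is a homotopy equivalence.
\end{theorem*}

The theorem of \cite{BC} is an instance of the case $\cR(\Gamma)=\emptyset$. Our main result makes the remaining case explicit under Serre's hypothesis on the torsion.

\begin{theorem*}(see Theorem \ref{T:main})
Suppose that $G$ is absolutely almost simple and that $\Gamma$ has no $p'$-torsion.
\begin{enumerate}
\item Unless $p=2$ and $G$ has type $D_{2m}$, the complex $\Bun$ is equivalent to the Tits building with one cone attached over $\cT^E$ for each maximal cr elementary abelian $p$-subgroup $E\ne1$ of $\Gamma$.
\item If $G$ is split, of any type, then $\Bun$ is homotopy equivalent to the wedge of $|\cT|$ with a family of spheres whose dimensions are among those in the last column of Table \ref{table}. If $G$ is adjoint, each of these dimensions occurs for some $\Gamma$, whatever $K$ and $S$ are.
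\end{enumerate}
\end{theorem*}

\begin{table}[ht]
\begin{tabular}{l|c|l|c}
type & $p$ & $J$ & $r-|J|$\\ \hline
$A_r$ & $p\mid r+1$ & $\{i : p\nmid i\}$ & $(r+1)/p-1$\\
$B_r$ & $2$ & $\{r\}$ & $r-1$\\
$C_r$ & $2$ & $\{i : i\text{ odd}\}$ & $\lfloor r/2\rfloor$\\
$D_r$ & $2$ & $\{r-1,r\}$ & $r-2$\\
$D_r$, $r$ even & $2$ & $\{1,3,\ldots,r-3\}\cup\{j\}$, $j=r-1$ or $r$ & $r/2$\\
$D_r$, $r$ even & $2$ & $\{1,3,\ldots,r-3\}\cup\{r-1,r\}$ & $r/2-1$\\
$E_6$ & $3$ & $\{1,3,5,6\}$ & $2$\\
$E_7$ & $2$ & $\{2,5,7\}$ & $4$
\end{tabular}
\medskip
\caption{The types $J$ of the minimal parabolic subgroups containing $E$, in Bourbaki's numbering, and the dimensions of the new spheres.}\label{table}
\end{table}

No description by spheres is possible once $p'$-torsion is allowed, even in the setting of \cite{BC}.

\begin{theorem*}(see Theorem \ref{T:universal})
For every $p$, the reduced homology of any finite simplicial complex is, up to a shift in degree, a direct summand of the homology of $\Bun$ for a congruence subgroup $\Gamma$ of some $\SL_n(\FF_q[t])$, with $q$ a power of $p$.
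\end{theorem*}

Unlike \cite{BC} and \cite{grayson}, we use no vector bundles. We compare $\Bun$ with the poset of finite subgroups, as Brown does in \cite[IX.11]{brown}, and then compare this poset with $\cT$, in the spirit of Quillen's theorem on finite groups of Lie type \cite[Thm.~3.1]{quillen}. The closest precedent for the shape of the second theorem is due to Piterman \cite{piterman}. He describes the $p$-subgroup complex of a finite group of Lie type, extended by field and graph automorphisms, by coning off fixed subbuildings. Here the new vertices have a different origin, namely the extension $K^{1/p}/K$. Most of the work lies in classifying them, starting from a theorem of Gille \cite{gille}. What we leave open for non-split groups is stated in Remark \ref{R:open}.

\subsection{Outline of the paper.}
In \S2 and \S3 we gather what is needed on posets and on the two buildings. The first theorem is proved in \S4. In \S5 we classify cr elementary abelian $p$-subgroups, and in \S6 we deduce the second theorem. The third is proved in \S7.

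\section{Preliminaries on posets}

Topological terms applied to a poset refer to its realization. For a group $H$ acting on a poset $\cU$ one has $|\cU|^H=|\cU^H|$. The empty set is the sphere of dimension $-1$, and its suspension $\Sigma\emptyset$ is the $0$-sphere.

\begin{lem}(\cite[1.3, 1.6]{quillen}, \cite[\S1]{TW})\label{L:quillen}
\begin{itemize}
\item[(i)] Two equivariant maps of posets $\phi\le\psi$ are equivariantly homotopic. In particular, an equivariant self-map $\phi$ of $\cU$ with $\phi\le\mathrm{id}$ or $\phi\ge\mathrm{id}$ is an equivariant homotopy inverse to the inclusion $\phi(\cU)\subset\cU$.
\item[(ii)] A map of posets $\phi:\cU\to\cV$ is a homotopy equivalence if all the fibres $\phi^{-1}(\cV_{\le v})$ are contractible, or if all the fibres $\phi^{-1}(\cV_{\ge v})$ are.
\end{itemize}
\end{lem}

\begin{defi}
A $\Lambda$-map of $\Lambda$-CW complexes is a \textbf{Fin-equivalence} if it induces a homotopy equivalence on $H$-fixed points for all finite subgroups $H\subset\Lambda$, including $H=1$.
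\end{defi}

\begin{thm}(\cite[Thm.~1.6]{lueck})\label{T:whitehead}
If $Y\to Z$ is a Fin-equivalence and $X$ is a $\Lambda$-CW complex with finite stabilizers, then the induced map $[X,Y]^\Lambda\to[X,Z]^\Lambda$ on $\Lambda$-homotopy classes is bijective.
\end{thm}

\section{The Tits building and the Bruhat-Tits building}

\subsection{Complete reducibility}
In this subsection $G$ is a connected reductive group over any field $k$ of characteristic $p$, with separable closure $k_s$. Parabolic and Levi subgroups are defined over $k$ and may equal $G$. We write $r(M)$ for the semisimple $k$-rank of a Levi subgroup $M$, and $r=r(G)$.

For a finite subgroup $F\subset G(k)$, the poset $\cT^F$ consists of the proper parabolic subgroups containing $F$. Its realization is a convex subcomplex of the Tits building for the usual CAT(1) metric $d$. We put
\[\rho(F):=\dim\cT^F+1,\]
and call $F$ \emph{irreducible} in $G$ if $\cT^F=\emptyset$. The following facts are known.

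\begin{prop}\label{P:cr}
Let $F\subset G(k)$ be a finite subgroup.
\begin{itemize}
\item[(i)] $F$ is cr if and only if it is irreducible in some Levi subgroup $M$, and if and only if $\cT^F$ is not contractible. In this case $\rho(F)=r-r(M)$, and $\cT^F$ is homotopy equivalent to a bouquet of one or more spheres of dimension $\rho(F)-1$.
\item[(ii)] If $F$ is cr, so are its normal subgroups. Hence all subgroups of a finite cr $p$-group are cr.
\item[(iii)] $F$ is cr over $k$ if and only if it is cr over $k_s$.
\item[(iv)] If $|F|$ is prime to $p$, then $F$ is cr.
\end{itemize}
\end{prop}

\begin{proof}
For (i) see \cite[\S\S2--3]{serre}. Part (iii) is the main theorem of \cite{BMR}.

For (ii) we recall Serre's argument. Let $F$ be irreducible in $M$ and let $F'\trianglelefteq F$. If $F'$ were not cr in $M$, its fixed points in the building of $M$ would form a contractible convex subcomplex stable under $F$. By the centre theorem \cite{MT,LR,RC}, the stabilizer of such a subcomplex fixes one of its points. This contradicts irreducibility. So $F'$ is irreducible in a Levi subgroup of $M$, and (i) applies.

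For (iv), let $F\subset P(k)=N(k)\rtimes M(k)$, where $N$ is the unipotent radical of $P$, and let $F'$ be the projection of $F$ to $M(k)$. The group $N(k)$ is a nilpotent $p$-group of finite exponent, hence locally finite. Thus $\langle F,F'\rangle$ is finite, and $F,F'$ are complements to its normal Sylow $p$-subgroup. By Schur-Zassenhaus they are conjugate in $P(k)$.
\end{proof}

Let $\pi:\widetilde G\to G$ be the simply connected cover of $G^{\der}$. Since the commutator map of $G$ lifts to $\widetilde G$, we have a homomorphism to an abelian group
\[\delta:G(k)\longrightarrow G(k)/\pi(\widetilde G(k)).\]

\begin{thm}(Gille, \cite[Thm.~2]{gille})\label{T:gille}
If $[k:k^p]\le p$, then every unipotent subgroup of $\widetilde G(k)$ lies in the unipotent radical of a parabolic $k$-subgroup of $\widetilde G$.
\end{thm}

The hypothesis holds for $k=K$ and for $k=K_s$.

\begin{lem}\label{L:delta}
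If $[k:k^p]\le p$, then $\delta$ is injective on every finite cr $p$-subgroup of $G(k)$. In particular, such a subgroup is abelian.
\end{lem}

\begin{proof}
Otherwise the subgroup contains an element $u=\pi(\tilde u)$ of order $p$, and $\langle u\rangle$ is cr by Proposition \ref{P:cr}(ii). The finite central group $(\ker\pi)(k)$ has order prime to $p$, so we may take $\tilde u$ of order $p$. By Theorem \ref{T:gille}, $u$ lies in the unipotent radical of a parabolic subgroup $P$. It also lies in a Levi subgroup of $P$, which is absurd.
\end{proof}

\subsection{Stabilizers of simplices}
We return to the setting of the introduction. We replace $\cB$ by its barycentric subdivision. Then the stabilizer of a simplex fixes it pointwise, and $\Bun$ is a $\Lambda$-stable subcomplex.

\begin{lem}\label{L:arith}
\begin{itemize}
\item[(i)] $\Lambda$ acts on $\cB$ with finite stabilizers, and $\cB^F$ is contractible for every finite $F\subset\Lambda$.
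\item[(ii)] For $P\in\cT$, the group $\Gamma\cap R_u(P)(K)$ is infinite and locally finite.
\item[(iii)] There are finitely many $\Gamma$-orbits of simplices with trivial $\Gamma$-stabilizer.
\item[(iv)] $\Gamma$ has a subgroup $\Gamma_0$ of finite index, normal in $\Lambda$, which has no $p'$-torsion and on which $\delta$ is trivial.
\end{itemize}
\end{lem}

\begin{proof}
We use two standard facts \cite{harder}, \cite[I.3.2]{margulis}. An $S$-arithmetic subgroup of $G^{\der}(K)$ is a lattice in $G_S=\prod_{v\in S}G^{\der}(K_v)$, and central isogenies of semisimple groups map $S$-arithmetic subgroups to $S$-arithmetic subgroups.

The group $G_S$ has finitely many orbits of simplices in $\cB$, with compact open stabilizers. This gives the finiteness in (i). It also gives (iii): within one $G_S$-orbit, all free orbits of the lattice $\Gamma\cap G^{\der}(K)$ contribute the same positive amount to the covolume. As $\cB$ is a complete CAT(0) space, $\cB^F$ is non-empty and convex.

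Now embed $G$ in some $\GL_n$. The group $R_u(P)$ contains a copy of $\mathbb G_a$, parametrized by a matrix of polynomials, and a non-zero ideal of $A$ is mapped into $\GL_n(A)$ by this parametrization. Since $R_u(P)(K)$ is locally finite, (ii) follows. For (iv), intersect $\Gamma$ with $\pi(\widetilde G(K))$ and with a principal congruence subgroup of $\GL_n(A)$ of proper level, and take the normal core in $\Lambda$.
\end{proof}

\section{An equivariant homotopy equivalence for arbitrary arithmetic groups}

Let $\cS$ be the poset of simplices of $\Bun$ under reverse inclusion, and let $\cF$ be the poset of non-trivial finite subgroups of $\Gamma$. Write $\cR=\cR(\Gamma)$. We have maps of $\Lambda$-posets
\[\cS\xrightarrow{\ s\ }\cF\xrightarrow{\ i\ }\cT[\cF]\xleftarrow{\ j\ }\cT[\cR],\]
where $s(\sigma)=\Gamma_\sigma$ and $i,j$ are the inclusions.

\begin{prop}\label{P:zigzag}
The maps $s$, $i$ and $j$ are Fin-equivalences.
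\end{prop}

\begin{proof}
Fix a finite subgroup $H\subset\Lambda$. We apply Lemma \ref{L:quillen}(ii) to the $H$-fixed posets.

For $F\in\cF^H$, the simplices $\sigma\in\cS^H$ with $\Gamma_\sigma\supset F$ are those of $\cB^{FH}$. This complex is contractible because $FH$ is a finite group. This settles $s$.

For $i$, the fibre below an element of $\cF^H$ has a largest element. The fibre below $P\in\cT^H$ is $\cU=\{F\in\cF^H\mid F\subset P(K)\}$. Let $\cV\supset\cU$ be the poset of non-trivial locally finite subgroups of $\Gamma\cap P(K)$ normalized by $H$. It contains $U=\Gamma\cap R_u(P)(K)$, which is normal in $\Gamma\cap P(K)$. Local finiteness is preserved by extensions, so the inclusions $L\subset LU\supset U$ contract $\cV$. For each $L\in\cV$, the members of $\cU$ contained in $L$ form a non-empty directed poset, which is contractible. Hence $\cU\simeq\cV$ is contractible.

For $j$, the fibre above an element of $\cT[\cR]^H$ has a smallest element. Let $F\in\cF^H\setminus\cR$. No member of $\cR$ contains $F$, so the fibre above $F$ is $\cT^{FH}$. The group $F$ is normal in $FH$ and is not cr. By Proposition \ref{P:cr}(i),(ii), $\cT^{FH}$ is contractible.
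\end{proof}

By Theorem \ref{T:whitehead} there is a $\Lambda$-map
\[f_\Gamma:\Bun=|\cS|\longrightarrow|\cT[\cR]|,\]
unique up to $\Lambda$-homotopy, such that $j\circ f_\Gamma$ is $\Lambda$-homotopic to $i\circ s$.

\begin{thm}\label{T:general}
\begin{itemize}
\item[(i)] The map $f_\Gamma$ is a Fin-equivalence.
\item[(ii)] The set $\cR(\Gamma)$ is a finite union of $\Gamma$-conjugacy classes.
\item[(iii)] The following are equivalent: (a) some $\Gamma$-map $\Bun\to|\cT|$ is a homotopy equivalence; (b) $\Gamma$ has no $p'$-torsion and no cr subgroup of order $p$; (c) $\cR(\Gamma)=\emptyset$.
\end{itemize}
\end{thm}

\begin{proof}
Part (i) follows from Proposition \ref{P:zigzag}.

For (ii), take $\Gamma_0$ as in Lemma \ref{L:arith}(iv). By Lemma \ref{L:delta}, $\cR(\Gamma_0)=\emptyset$. Let $F\subset\Gamma$ be finite and cr. By (i) for $\Gamma_0$, the $\Gamma_0$-unstable part of $\cB^F$ is homotopy equivalent to $\cT^F$. It is therefore not contractible, and so it is not all of $\cB^F$. Thus $F$ fixes a simplex with trivial $\Gamma_0$-stabilizer. By Lemma \ref{L:arith}(iii), $F$ is conjugate into one of finitely many finite groups.

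In (iii), (c) implies (a) by (i), and (b) implies (c) by Proposition \ref{P:cr}(ii). Suppose that $g$ is a map as in (a) and that (b) fails. By Proposition \ref{P:cr}(iv), $\Gamma$ has a cr subgroup $F$ of some prime order $\ell$. After an $F$-homotopy, $g$ is cellular, and its mapping cone is a contractible finite-dimensional $F$-CW complex. By Smith theory \cite[VII.10]{brown}, the fixed set of $F$ in it is $\FF_\ell$-acyclic. This fixed set is the mapping cone of $\cB^F\to|\cT^F|$, which is homotopy equivalent to $\cT^F$. This contradicts Proposition \ref{P:cr}(i).
\end{proof}

\begin{rem}\label{R:general}
\begin{itemize}
\item[(i)] Suppose that the group scheme $\ker\pi$ has order prime to $p$, as for $\GL_n$. Elements of order $p$ lie in $G^{\der}(K)$, and $\delta(G^{\der}(K))\subset\h^1(K,\ker\pi)$ has no $p$-torsion. By Lemma \ref{L:delta}, condition (b) then says only that $\Gamma$ has no $p'$-torsion. This recovers \cite[Thm.~4.8]{BC}.
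\item[(ii)] If $\Gamma'\subset\Gamma$ are both $S$-arithmetic and normal in $\Lambda$, then $f_{\Gamma'}$ and $f_\Gamma$ commute with the evident inclusions up to $\Lambda$-homotopy. This follows from $\Gamma'_\sigma\subset\Gamma_\sigma$, Lemma \ref{L:quillen}(i) and Theorem \ref{T:whitehead}; compare \cite[Thm.~5.8]{BC}.
\item[(iii)] For a subgroup $H\subset\Lambda$, the map $f_\Gamma$ has an $H$-homotopy inverse if and only if $H$ acts on $\cT[\cR]$ with finite stabilizers. The condition is sufficient by Theorem \ref{T:whitehead}, and it is necessary for the existence of any $H$-map to $\cB$. By Lemma \ref{L:arith}(ii) it fails for $H\supset\Gamma$ as soon as $r\ge1$, as was expected in \cite[Rem.~4.9(ii)]{BC}.
\end{itemize}
\end{rem}

\section{Completely reducible $p$-subgroups}

In this section $k$ is a field of characteristic $p$ with $[k:k^p]=p$, and $G$ is a \emph{split} connected reductive $k$-group. By an \emph{elementary} subgroup we mean a non-trivial finite elementary abelian $p$-subgroup.

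If $T$ is a split maximal torus and $Q^\vee$ is the coroot lattice, put $\pi_1(G)=X_*(T)/Q^\vee$. Since $G(k)=T(k)\pi(\widetilde G(k))$, the target of $\delta$ is $\pi_1(G)\otimes k^*$. As $k^*$ has no $p$-torsion, tensoring with $k^*$ is exact on finite abelian $p$-groups.

\subsection{A rigidity property of fixed subbuildings}
We use the notation $P_G(\lambda)$, $U_G(\lambda)$ and $Z_G(\lambda)$ for the subgroups attached to a cocharacter $\lambda$; see \cite[\S2.1]{CGP}.

\begin{prop}\label{P:rigid}
Suppose that $k=k_s$. Let $E$ be a finite subgroup which is irreducible in a Levi subgroup $M$, and let $v\in M(k)$ centralize $E$ and satisfy $v^p=1$. Then every parabolic subgroup containing $E$ contains $v$.
\end{prop}

\begin{proof}
Let $C$ be the identity component of the Zariski closure of the centralizer of $E$ in $G(k)$. It is a smooth $k$-group normalized by $v$, and it contains every torus that centralizes $E$. The maximal central torus $Z$ of $M$ is a maximal torus of $C$, because the centralizer of a larger torus would be a proper Levi subgroup of $M$ containing $E$.

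Let $\varphi:C_{\bar k}\to\overline C$ be the maximal reductive quotient over an algebraic closure. The automorphism of $\overline C$ induced by $v$ is trivial on the maximal torus $\varphi(Z)$. It acts on each root group by a scalar whose $p$-th power is $1$. Hence $v$ acts trivially on $\overline C$.

Let $R$ be the identity component of the Zariski closure of $C(k)\cap\ker\varphi$. It is a smooth unipotent normal $k$-subgroup of $C$.

\underline{\textit{Claim.}} $Z$ centralizes $R$.

Suppose not. Then $Z$ has a weight $a\ne0$ on the Lie algebra of $R$. Let $Z'$ be the maximal subtorus of $\ker a$, put $G'=Z_G(Z')$, and choose a cocharacter $\lambda$ of $Z$ with $\langle a,\lambda\rangle>0$. As $Z'$ has codimension one in $Z$, the groups $P^\pm=P_{G'}(\pm\lambda)$ are opposite maximal parabolic subgroups of $G'$ with common Levi subgroup $M$. Let $N^\pm$ be their unipotent radicals. The group $R\cap N^+=U_{Z_R(Z')}(\lambda)$ is smooth of positive dimension, so it has a $k$-point $x\ne1$.

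Since $E$ is irreducible in $M$, the vertex $P^-$ is an isolated fixed point of $E$ in the building of $G'$. The vertex $xP^-x^{-1}$ is another fixed point, so by convexity it is opposite to $P^-$. Therefore $xP^-x^{-1}=yP^+y^{-1}$ for a unique $y\in N^-(k)$. The group $N^+(k)$ acts simply transitively on the Levi subgroups of $P^+$, so there is a unique $z\in N^+(k)$ such that $n=zy^{-1}x$ normalizes $M$. This element $n$ normalizes $Z$. It acts non-trivially on $Z$, since it conjugates $P^-$ to $P^+$.

By their uniqueness, $y$ and $z$ commute with $E$. They are contracted to $1$ by $-\lambda$ and $\lambda$ respectively, so they lie in $C$. As $\varphi(x)=1$, we get
\[\varphi(n)\in U_{\overline C}(\lambda)\,U_{\overline C}(-\lambda).\]
By the Bruhat decomposition, the only element of this set that normalizes $\varphi(Z)$ is $1$. Since $\varphi$ is injective on $Z$, it follows that $n$ centralizes $Z$. This contradiction proves the claim.

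Now let $Q$ be a parabolic subgroup containing $E$. As $E$ is cr, we have $Q=P_G(\mu)$ for a cocharacter $\mu$ of $C$. By the claim and the conjugacy of maximal tori, $\mu$ centralizes $R$. Because $v$ acts trivially on $\overline C$, the morphism $t\mapsto v\mu(t)v^{-1}\mu(t)^{-1}$ maps $\mathbb G_m$ into $R$. It is then a homomorphism from $\mathbb G_m$ to a unipotent group, hence trivial. Thus $v\in Z_G(\mu)\subset Q$.
\end{proof}

\subsection{Irreducible elements of order $p$}
These are the anisotropic unipotent elements studied by Tits \cite{tits} and Gille \cite{gille}. We claim no novelty for the two statements of this subsection, but we give direct proofs.

\begin{lem}\label{L:pglp}
Let $E\subset\PGL_p(k)$ be elementary and irreducible. Then $E$ remains irreducible over $k_s$. Its centralizer in $\PGL_p(k)$ is $L^*/k^*$ for a subfield $L\cong k^{1/p}$ of $M_p(k)$. For any such subfield, $\delta:L^*/k^*\to k^*/k^{*p}$ is bijective.
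\end{lem}

\begin{proof}
Let $g\in\GL_p(k)$ lift a non-trivial element of $E$, so that $g^p=a\in k^*$. By Lemma \ref{L:delta}, $a\notin k^p$. Then $X^p-a$ is irreducible over $k_s$, which gives the first assertion. Moreover $L=k[g]\cong k^{1/p}$, because $[k:k^p]=p$. If $hgh^{-1}=cg$ with $c\in k^*$, then $c^p=1$, so $c=1$ and $h\in L^*$. In particular $E\subset L^*/k^*$, and this group is its centralizer. Finally, $\delta$ is induced by the determinant, and $\det h=h^p$ for $h\in L^*$.
\end{proof}

\begin{prop}\label{P:element}
If $G$ is adjoint and simple, and $u\in G(k)$ generates an irreducible subgroup of order $p$, then $G\cong\PGL_p$.
\end{prop}

\begin{proof}
If $G=\PGL_n$, then $k^n$ is a simple module over some $k[X]/(X^p-a)$, so $n=p$. Suppose that $G$ is not of type $A$. By Lemma \ref{L:delta}, $p$ divides $|\pi_1(G)|$. So either $p=2$ and $G$ has type $B$, $C$, $D$ or $E_7$, or $p=3$ and $G$ has type $E_6$.

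We first show that for all points $x,\xi$ of the Tits building
\begin{equation}\label{E:cos}
\sum_{i=0}^{p-1}\cos d(\xi,u^ix)\le0 .
\end{equation}
The Euclidean cone over the building is a complete CAT(0) space \cite[II.3.14]{BH}. On it, the sum of the squared distances to the points $u^ix$ has a unique minimum. This minimum is fixed by $u$, so it is the apex. The value of the sum at the point $s\xi$ is $p+ps^2-2s\sum_i\cos d(\xi,u^ix)$, and letting $s\to0$ gives \eqref{E:cos}.

Next we choose a simple $\widetilde G$-module $V$ whose highest weight is a fundamental weight $\varpi_j$. Call a vector \emph{extremal} if it is conjugate under $\widetilde G(k)$ to a highest weight vector. The lines spanned by extremal vectors correspond to the vertices of type $j$. Let $g\in\GL(V)$ lift the action of $u$ on $\mathbb P(V)$. We claim that $V$ can be chosen so that:
\begin{itemize}
\item[(a)] $V$ has a subspace of dimension $p+1$ whose non-zero vectors are all extremal;
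\item[(b)] $V$ has an invariant symmetric $p$-linear form $t$ such that $t(e,ge,\ldots,g^{p-1}e)\ne0$ for every extremal $e$.
\end{itemize}

Let $p=2$. In type $B_2$ take the natural module of $\mathrm{Sp}_4$. Otherwise take $j$ in a subdiagram of type $A_2$. Under the corresponding $\SL_3$, a highest weight vector generates a subspace as in (a). By \eqref{E:cos} with $\xi=x$, the element $u$ maps every vertex to an opposite one. As $u$ preserves types, the opposition involution is trivial and $V$ is self-dual. Its invariant bilinear form $t$ is unique up to a scalar, hence symmetric in characteristic $2$. It pairs highest and lowest weight vectors non-trivially, which gives (b).

Let $p=3$ and let $G$ have type $E_6$. Take $j=1$, so that $\dim V=27$. The subdiagram $\{1,3,4\}$ of type $A_3$ gives (a). The weights of $V$ have equal length. The cosine of the angle between two distinct weights is $1/4$ or $-1/2$, and in the second case the negative of their sum is again a weight. Let $t$ be the Dickson trilinear form \cite{asch}. It is non-zero on any three weight vectors whose weights add up to $0$.

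Let $x$ be the vertex given by an extremal vector $e$. By \eqref{E:cos} with $\xi=x$ we have $\cos d(x,ux)=-1/2$. So the midpoint $m$ of $x$ and $ux$ is a vertex of type $6$, which is adjacent to both and at distance $\pi/3$ from them. By \eqref{E:cos} with $\xi=m$, the vertex $u^2x$ is opposite to $m$. The Levi subgroup fixing $m$ and $u^2x$ has the link of $m$ as its building, so one of its split maximal tori fixes $x$ and $ux$. For this torus $e,ge,g^2e$ are weight vectors, and their weights add up to $0$. This gives (b).

Over $\bar k$, the map $g$ is a scalar multiple of an element of $\widetilde G(\bar k)$ of order $p$. It follows that the $p$-linear form $t(e_1,ge_2,\ldots,g^{p-1}e_p)$ is invariant under cyclic permutations of its arguments. Hence its restriction $\phi(e)=t(e,ge,\ldots,g^{p-1}e)$ to the diagonal satisfies
\[\phi\Big(\sum_i c_ie_i\Big)=\sum_i c_i^p\,\phi(e_i),\]
the mixed terms cancelling in orbits of length $p$. Any $p+1$ elements of $k$ are linearly dependent over $k^p$. So $\phi$ has a non-trivial zero on the subspace in (a), contrary to (b).
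\end{proof}

\subsection{The hull of an elementary subgroup}

\begin{defi}
The \textbf{hull} $D(E)$ of a cr elementary subgroup $E\subset G(k)$ is the set of all $g\in G(k)$ with $g^p=1$ that centralize $E$ and lie in every parabolic subgroup containing $E$.
\end{defi}

For $w\in D(E)$, the group $\langle E,w\rangle$ is elementary and has the same fixed poset as $E$. In particular it is cr.

When $G$ is adjoint, write $\Omega=\pi_1(G)$, and let $\Omega[p]$ be its $p$-torsion. Each $\omega\in\Omega$ is a combination of the simple coroots with well-defined coefficients in $\mathbb Q/\ZZ$. Its \emph{support} is the set of nodes with non-zero coefficient, and the support of a subgroup is the union of the supports of its elements. For a set $J$ of nodes, let $\Omega_J$ consist of the elements with support in $J$. If $M$ is a Levi subgroup of type $J$, then
\[\pi_1(M^{\der})=(X_*(T)\cap\mathbb Q Q_J^\vee)/Q_J^\vee,\]
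where $Q_J^\vee$ is the coroot lattice of $M$. This group maps isomorphically onto $\Omega_J$, and it is a subgroup of $\pi_1(M^{\ad})$.

\begin{lem}\label{L:hull}
Let $E$ be elementary and irreducible in a Levi subgroup $M$ of type $J$. Assume that $M^{\ad}\cong\PGL_p^m$.
\begin{itemize}
\item[(i)] $D(E)$ is the set of $g\in M(k)$ with $g^p=1$ that centralize $E$. It is an abelian group on which $\delta$ is injective.
\item[(ii)] If $E'\supset E$ is cr and elementary, then $D(E)\subset D(E')$.
\item[(iii)] If $G$ is adjoint, then $0\ne\Omega_J\subset\Omega[p]$, the support of $\Omega_J$ is $J$, and $\delta(D(E))=\Omega_J\otimes k^*$.
\end{itemize}
\end{lem}

\begin{proof}
The image of $E$ in each factor $\PGL_p$ is irreducible. By Lemma \ref{L:pglp}, $E$ is irreducible in $M$ over $k_s$, its centralizer in $M^{\ad}(k)$ is a group $Y=\prod_jL_j^*/k^*$, and $\delta:Y\to\pi_1(M^{\ad})\otimes k^*$ is bijective.

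(i) We have $D(E)\subset M(k)$, since $M$ is an intersection of two parabolic subgroups. Proposition \ref{P:rigid} now gives the description of $D(E)$. As $Y$ is abelian, the commutator of $g,h\in D(E)$ is central in $M$, and so $[g,h]^p=[g^p,h]=1$. The centre of $M$ has no $k$-point of order $p$. Hence $D(E)$ is an abelian group. Injectivity of $\delta$ follows from Lemma \ref{L:delta}, applied to the groups $\langle E,w\rangle$.

(ii) The group $E'$ centralizes $E$, so it normalizes $D(E)$. Then $[E',D(E)]\subset D(E)\cap\ker\delta=1$. Moreover $\cT^{E'}\subset\cT^E$.

(iii) We have $\Omega_J\subset\pi_1(M^{\ad})=(\ZZ/p)^m$. Tori have no points of order $p$, so $D(E)\subset M^{\der}(k)$. The centre of $M^{\der}$ is infinitesimal. Therefore $M^{\der}(k)$ embeds in $M^{\ad}(k)$, with image $\delta^{-1}(\Omega_J\otimes k^*)$. By (i), this embedding identifies $D(E)$ with
\begin{equation}\label{E:Y}
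\{y\in Y\mid\delta(y)\in\Omega_J\otimes k^*\}\cong\Omega_J\otimes k^*.
\end{equation}
Since $E$ has non-trivial image in each $L_j^*/k^*$, the group $\Omega_J$ has non-zero image in each factor $\ZZ/p$. A non-zero element of $\pi_1(\PGL_p)$ has full support, so $\Omega_J$ has support $J$.
\end{proof}

The assumption on $M^{\ad}$ is in fact always satisfied.

\begin{prop}\label{P:levi}
If an elementary subgroup $E$ is irreducible in a Levi subgroup $M$, then $M^{\ad}\cong\PGL_p^m$ for some $m\ge1$.
\end{prop}

\begin{proof}
The group $M$ is not a torus. Projecting to the simple factors of $M^{\ad}$, we see that Proposition \ref{P:element} settles the case where $E$ is cyclic. For general $E$, the same projection reduces us to the case where $G=M$ is adjoint and simple. Note that $\delta(E)\subset\Omega[p]\otimes k^*$.

Choose $1\ne u\in E$. Then $\langle u\rangle$ is cr, and Lemma \ref{L:hull} applies to it. So $\delta(D(\langle u\rangle))=\Omega_u\otimes k^*$ for a subgroup $0\ne\Omega_u\subset\Omega[p]$, and $D(\langle u\rangle)\subset D(E)$.

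Suppose first that $\delta(E)\subset\Omega_u\otimes k^*$. For $v\in E$ choose $w\in D(\langle u\rangle)$ with $\delta(w)=\delta(v)$. Lemma \ref{L:delta} for $\langle E,w\rangle$ gives $v=w$. Thus $E\subset D(\langle u\rangle)$, so that $\cT^{\langle u\rangle}=\cT^E=\emptyset$. Now Proposition \ref{P:element} applies.

Otherwise $\Omega[p]$ is not cyclic. Then $p=2$, $\Omega=\langle\omega,\omega'\rangle\cong(\ZZ/2)^2$ and $\Omega_u=\langle\omega\rangle$. Some $v\in E$ satisfies $\delta(v)\equiv\omega'\otimes b$ modulo $\omega\otimes k^*$, with $b\notin k^2$. Choose $w\in D(\langle u\rangle)$ such that
\begin{equation}\label{E:generic}
\delta(vw)=\omega\otimes(1+b)+\omega'\otimes b .
\end{equation}
None of $b$, $1+b$ and $b(1+b)$ is a square. So this element lies in $\Omega'\otimes k^*$ for no proper subgroup $\Omega'\subset\Omega$, and $\Omega_{vw}=\Omega$. The first case now applies to the irreducible elementary group $\langle E,w\rangle$ and its element $vw$.
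\end{proof}

\begin{cor}\label{C:table}
Let $E\subset G(k)$ be cr and elementary.
\begin{itemize}
\item[(i)] The number $\rho(E)$ is the same over $k$ and over $k_s$, and $\rho(E)<r$.
\item[(ii)] If $G$ is almost simple, then every parabolic subgroup that is minimal among those containing $E$ has a type $J$ from Table \ref{table}, and $\rho(E)=r-|J|$.
\end{itemize}
If $G$ is adjoint and simple, every $J$ listed for $G$ and $p$ occurs for some $E$ of order $p$.
\end{cor}

\begin{proof}
Part (i) follows from Propositions \ref{P:cr}(i) and \ref{P:levi} and Lemma \ref{L:pglp}.

For (ii) we may pass to the adjoint group, in which $E$ embeds. By Proposition \ref{P:levi} and Lemma \ref{L:hull}(iii), $J$ is the support of a non-zero subgroup of $\Omega[p]$. Table \ref{table} is the list of these supports. One reads them off from the fundamental weights of the dual root system in \cite[Planches]{bourbaki}.

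Conversely, let $J$ be the support of $0\ne\Omega'\subset\Omega[p]$, and let $M$ be a Levi subgroup of type $J$. The table shows that $M^{\ad}\cong\PGL_p^m$. Choose subfields $L_j\cong k^{1/p}$ of $M_p(k)$, form $Y$ as above, and fix $b\in k\setminus k^p$. Let $\xi=\omega\otimes b$ if $\Omega'=\langle\omega\rangle$, and let $\xi$ be the right side of \eqref{E:generic} if $\Omega'$ is not cyclic. As in \eqref{E:Y}, $\xi$ corresponds to an element of order $p$ in $M^{\der}(k)$. Its image in each $L_j^*/k^*$ is non-trivial, so it is irreducible in $M$.
\end{proof}

\section{The unstable complex for groups without $p'$-torsion}

We return to $G$ over $K$. The next lemma is a variant of the wedge lemma of Ziegler and \v Zivaljevi\'c \cite{ZZ}.

\begin{lem}\label{L:wedge}
Let $r\ge1$. Let $\cC$ be a set of finite cr subgroups of $G(K)$ such that $\rho(E)<r$ for all $E\in\cC$, and $\rho(E')<\rho(E)$ whenever $E\subsetneq E'$ in $\cC$. Then for each $E\in\cC$ the inclusion of the join $\cC_{<E}*\cT^E$ in $\cT[\cC_{<E}]$ is null-homotopic, and
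\[\cT[\cC]\simeq\cT\vee\bigvee_{E\in\cC}\Sigma\big(\cC_{<E}*\cT^E\big).\]
\end{lem}

\begin{proof}
We extend the inclusion to the cone over $\cC_{<E}*\cT^E$, with apex $c$, by induction on skeleta. For chains $\sigma\subset\cC_{<E}$ and $\tau\subset\cT^E$, possibly empty, we require that the simplex $\sigma*\tau*c$ be mapped into $\cT[\sigma]$. Its dimension is $|\sigma|+|\tau|$, and $|\tau|\le\rho(E)$.

If $\sigma=\emptyset$, this dimension is at most $r-1$, and $\cT$ is $(r-2)$-connected. So the extension exists. Otherwise let $E_0$ be the smallest member of $\sigma$. Then $|\sigma|\le\rho(E_0)-\rho(E)$, so the dimension is at most $\rho(E_0)$. By Lemma \ref{L:quillen}(i), $\cT[\sigma]$ is equivalent to $\cT[\{E_0\}]$. This is $\cT$ with a cone attached over the $(\rho(E_0)-2)$-connected complex $\cT^{E_0}$. As $\rho(E_0)\le r-1$, it is $(\rho(E_0)-1)$-connected, and again the extension exists.

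Now adjoin the members of $\cC$ to $\cT$ in order of decreasing $\rho$. Those with the same $\rho$ are incomparable, and adjoining $E$ attaches a cone along the null-homotopic inclusion above. The formula follows.
\end{proof}

Let $E\subset\Gamma$ be cr and elementary. By Proposition \ref{P:cr}(iii) it is cr over $K_s$, where $G$ splits. We form its hull $D(E)$ in $G(K_s)$ and put $\overline E=\Gamma\cap D(E)$. By Lemma \ref{L:hull}(i), $\overline E$ meets the group $\Gamma_0$ of Lemma \ref{L:arith}(iv) trivially, so it is finite. It is elementary, and it lies in the same parabolic subgroups as $E$, both over $K$ and over $K_s$. In particular it is cr, and $D(\overline E)\subset D(E)$. By Lemma \ref{L:hull}(ii), the map $E\mapsto\overline E$ is order preserving and idempotent.

\begin{defi}
We denote by $\cH$ the set of cr elementary subgroups $E\subset\Gamma$ with $E=\overline E$.
\end{defi}

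\begin{thm}\label{T:main}
Suppose that $\Gamma$ has no $p'$-torsion.
\begin{itemize}
\item[(i)] There is a Fin-equivalence $\Bun\to|\cT[\cH]|$.
\item[(ii)] Let $G$ be absolutely almost simple, and not of type $D_{2m}$ if $p=2$. Then $\cH$ is the set of maximal cr elementary subgroups of $\Gamma$, and
\[|\cT[\cH]|=|\cT|\cup\bigcup_{E\in\cH}\mathrm{Cone}\,|\cT^E|.\]
In the excluded case, chains in $\cH$ have at most two elements.
\item[(iii)] If $G$ is split and $r\ge1$, then
\[\Bun\simeq\cT\vee\bigvee_{E\in\cH}\Sigma\big(\cH_{<E}*\cT^E\big).\]
\item[(iv)] If $G$ is split and almost simple, the summands indexed by $\cH$ are bouquets of spheres, with dimensions among the numbers $r-|J|$ listed for $G$ and $p$ in Table \ref{table}. If $G$ is also adjoint, each of these numbers occurs for some $S$-arithmetic group without $p'$-torsion.
\end{itemize}
\end{thm}

\begin{proof}
(i) By Proposition \ref{P:cr}(ii) and Lemma \ref{L:delta}, the members of $\cR(\Gamma)$ are abelian cr $p$-groups. Send such a group $F$ to its subgroup $E=F[p]$, and then send $E$ to $\overline E$. Extended by the identity on $\cT$, both maps are equivariant and order preserving. The first is $\le\mathrm{id}$ and the second is $\ge\mathrm{id}$. So $\cT[\cR(\Gamma)]\to\cT[\cH]$ is a $\Lambda$-homotopy equivalence, and we compose it with $f_\Gamma$.

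(ii) We first make an observation that holds for any $G$. Let $E\subsetneq E'$ be in $\cH$. Over $K_s$, let $P'$ be a parabolic subgroup minimal among those containing $E'$, and let $M$ be a Levi subgroup of $P'$ containing $E'$. If $E$ were irreducible in $M$, Lemma \ref{L:hull}(i) would give $E'\subset\Gamma\cap D(E)=E$. Therefore
\begin{equation}\label{E:strict}
P'\text{ strictly contains a parabolic $K_s$-subgroup that contains }E.
\end{equation}
If $G$ is absolutely almost simple, a chain in $\cH$ thus gives a strictly increasing chain of the same length of sets $J$ from Table \ref{table}. Outside the excluded case there is at most one such set. In the excluded case there are four, three of which are pairwise incomparable and contained in the fourth. Since every cr elementary subgroup of $\Gamma$ lies in a member of $\cH$, (ii) follows.

(iii) By \eqref{E:strict} and Corollary \ref{C:table}(i), Lemma \ref{L:wedge} applies to $\cH$.

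(iv) If $\cH_{<E}=\emptyset$, the summand of $E$ is $\Sigma\cT^E$. This is a bouquet of one or more spheres of dimension $\rho(E)=r-|J|$. Otherwise $G$ has type $D_r$ with $r$ even, $\rho(E)=r/2-1$, and $\cH_{<E}$ is discrete. The summand is then a possibly trivial bouquet of spheres of dimension $r/2$, which is also in the table.

For the last assertion, let $\langle u\rangle\subset G(K)$ be a cr subgroup of order $p$ of the desired type, as provided by Corollary \ref{C:table}. Take $\Gamma_0$ as in Lemma \ref{L:arith}(iv), and put
\[\Gamma'=\Big(\bigcap_{i=0}^{p-1}u^i\Gamma_0u^{-i}\Big)\langle u\rangle .\]
This is an $S$-arithmetic group without $p'$-torsion, and $\delta(\Gamma')$ has order $p$. By Lemma \ref{L:delta}, all its cr elementary subgroups have order $p$. So $\langle u\rangle$ is a minimal member of its set $\cH$, and contributes spheres of dimension $r-|J|$.
\end{proof}

\begin{ex}
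Let $G=\PGL_n$ with $p\mid n$, and let $\Gamma$ have no $p'$-torsion. The class of $g\in\GL_n(K)$ generates a cr subgroup $E$ of order $p$ exactly when $L=K[g]$ is a field isomorphic to $K^{1/p}$ over $K$. Then $\cT^E$ is the building of $L$-subspaces of $K^n$. The group $L^*/K^*$ lies in $D(E)$, and $\delta$ maps it onto the $p$-torsion of $K^*/K^{*n}$. So $\overline E=\Gamma\cap L^*/K^*$, and
\[\Bun\simeq\cT(\GL_n(K))\vee\bigvee_L\Sigma\,\cT(\GL_{n/p}(L)),\]
where $L$ runs over the subfields of $M_n(K)$ as above with $\Gamma\cap L^*/K^*\ne1$.

For instance, let $A=\FF_q[t,(1+t^{p+1})^{-1}]$, and let $g$ be multiplication by $1+t\cdot t^{1/p}$ on $A[t^{1/p}]^{n/p}\cong A^n$. Then $g\equiv1$ modulo $t$, and $g^p=1+t^{p+1}$ is a unit of $A$ which is not a $p$-th power. Hence the principal congruence subgroup of level $(t)$ in $\PGL_n(A)$ has new spheres of dimension $n/p-1$. For $n>2$ its unstable complex is not even abstractly homotopy equivalent to the Tits building.
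\end{ex}

\begin{rem}\label{R:open}
If $G$ is quasi-split and as in Theorem \ref{T:main}(ii), then $\rho(E)<r$ for all $E\in\cH$, because the minimal Levi subgroups are tori. By Lemma \ref{L:wedge}, $\Bun$ is again a bouquet of spheres, of dimensions $r-1$ and $\rho(E)$. We have not tabulated $\rho(E)$ for non-split groups. For other forms $\rho(E)=r$ is possible, for example in $\PGL_m(\mathcal D)$ with $\mathcal D\supset K^{1/p}$ a division algebra of degree $p$. Theorem \ref{T:main}(ii) still describes the homotopy type there, but we do not know whether it is always that of a bouquet of spheres.
\end{rem}

\section{Unstable complexes with prescribed homology}

Here $K=\FF_q(t)$, $S=\{\infty\}$ and $G$ is a special linear group.

\begin{thm}\label{T:universal}
Let $\Delta$ be a non-empty finite simplicial complex with $N$ faces, the empty face included. For every prime $p$ there are a power $q$ of $p$ and a congruence subgroup $\Gamma\subset\SL_{2N}(\FF_q[t])$, containing no scalar other than $1$, such that $\tilde\h_i(\Delta,\ZZ)$ is a direct summand of $\h_{i+N}(\Bun,\ZZ)$ for all $i\ge0$.
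\end{thm}

\begin{proof}
Let $I$ be the vertex set of $\Delta$. We may assume $I\notin\Delta$, since otherwise $\Delta$ is contractible and a principal congruence subgroup will do. Choose $q$ so that $q+1$ has distinct odd prime divisors $\ell_v$, for $v\in I$. By Zsigmondy's theorem one can take $q=p^m$, with $m$ a product of $|I|$ distinct primes $\ge5$.

For $\sigma\subset I$ put $F_\sigma=\prod_{v\in\sigma}\ZZ/\ell_v$. These are all the subgroups of the cyclic group $F=F_I$. For each $\sigma\in\Delta$, let $F$ act on $V_\sigma=\FF_{q^2}$ through a character with kernel $F_\sigma$. Its values have norm $1$. The sum of the $V_\sigma$ embeds $F$ in $\SL_{2N}(\FF_q)$. Let $\Gamma$ be the preimage of $F$ in $\SL_{2N}(\FF_q[t])$ under $t\mapsto0$. It contains no non-trivial scalar, as $|F|$ is prime to $q-1$.

A finite cr subgroup of $\Gamma$ meets the kernel of $t\mapsto0$ in a normal $p$-subgroup, which is trivial by Proposition \ref{P:cr}(ii) and Lemma \ref{L:delta}. So each $H\in\cR=\cR(\Gamma)$ maps isomorphically onto a group $F_{\tau(H)}$, with $\emptyset\ne\tau(H)\subset I$. The characteristic polynomial of a generator of $H$ has constant coefficients. Hence the semisimple $H$-module $K^{2N}$ has the same length as the $F_{\tau(H)}$-module $\bigoplus_\sigma V_\sigma$. Now $V_\sigma$ has length $2$ if $\tau(H)\subset\sigma$, and length $1$ otherwise. Therefore
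\begin{equation}\label{E:rho}
\rho(H)=N-1+\#\{\sigma\in\Delta\mid\sigma\supset\tau(H)\}.
\end{equation}
Since $r=2N-1$, Lemma \ref{L:wedge} applies to the subset
\[\cC=\{F_\sigma\mid\emptyset\ne\sigma\in\Delta\}\cup\{F\}\]
of $\cR$. The null-homotopy for $E=F$ shows that
\begin{equation}\label{E:split}
\h_*(\cT[\cC])\longrightarrow\h_*(\cT[\cC],\cT[\cC_{<F}])
\end{equation}
is split surjective.

The $F$-modules $V_\sigma\otimes K$ are simple and pairwise non-isomorphic, so $|\cT^F|$ is a sphere of dimension $N-2$. Fix a maximal chain $c$ in $\cT^F$; it has $N-1$ elements. Let $\Pi$ be the poset of non-empty subsets of $I$, and $\Delta'\subset\Pi$ the poset of non-empty faces of $\Delta$. Define
\[\theta:C_*(\cT[\cR])\longrightarrow C_{*-N+1}(\Pi,\Delta')\]
as follows. A chain that consists of finite groups $H_0\subsetneq\dots\subsetneq H_j$, with $j\ge0$, followed by $c$, is sent to $\tau(H_0)\subsetneq\dots\subsetneq\tau(H_j)$. All other chains are sent to $0$.

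This is a chain map. The only point to check concerns a chain whose parabolic part strictly contains $c$. If it has a largest finite group $H_j$, then $\rho(H_j)\ge N$, so $\tau(H_j)\in\Delta$ by \eqref{E:rho}. Hence all its faces are sent to $0$, as required.

The map $\theta$ vanishes on $\cT[\cC_{<F}]$. The relative chain complex of the pair in \eqref{E:split} is spanned by the chains through $F$. Up to a shift, it is the tensor product of $C_*(\Delta'\cup\{I\},\Delta')$ with the augmented chain complex of $\cT^F$. On the first factor $\theta$ is the inclusion into $C_*(\Pi,\Delta')$, and on the second it takes the coefficient of $c$. Both maps are quasi-isomorphisms of bounded complexes of free abelian groups. Thus $\theta$ induces isomorphisms
\[\h_{i+N}(\cT[\cC],\cT[\cC_{<F}])\cong\h_{i+1}(\Pi,\Delta')\cong\tilde\h_i(\Delta).\]
By \eqref{E:split}, the map $\theta_*:\h_{i+N}(\cT[\cR])\to\tilde\h_i(\Delta)$ is split surjective. Theorem \ref{T:general}(i) finishes the proof.
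\end{proof}

In particular, every finite abelian group is a direct summand of a homology group of some unstable complex.

\end{document}
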